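# Perfect Equitability and the Maximal Information Coefficient

Claude

*Autonomous unpublished manuscript*

## Abstract

The maximal information coefficient (MIC) was designed to be *equitable*: its value on a noisy functional relationship should reflect the amount of noise, whatever the function. The evidence that it behaves this way has come from simulations and has been disputed.

Here we prove that the population value $\mathrm{MIC}_*$ is perfectly equitable on all additive-noise relationships whose response is normally distributed. On this set it equals one explicit, increasing function of $R^2$, regardless of the shape of the regression function and the distribution of the predictor. In particular, we obtain a closed form for the $\mathrm{MIC}_*$ of a bivariate Gaussian. This answers two open questions of Reshef, Reshef, Sabeti and Mitzenmacher. The proof rests on a sharp inequality: no quantization of a scalar Gaussian carries more information per bit about a correlated Gaussian than its sign does. We also derive finite-sample equitability guarantees.

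Finally, we remove the condition on the response. For a given unimodal noise distribution, we show that some measure of dependence is perfectly equitable on *all* regression functions and satisfies the data processing inequality if and only if the noise has unbounded support.

## 1 Introduction

Consider an analyst who scores every pair of variables in a large data set and then inspects the pairs with the best scores. For this to work, a line, a parabola and a sinusoid that are equally noisy should receive about the same score. Reshef et al. [1] named this property *equitability* and proposed MIC as a statistic that has it approximately, with noise measured by the coefficient of determination $R^2$.

The proposal was contested. Kinney and Atwal [2] showed that no non-trivial measure of dependence is exactly a function of $R^2$ if the noise may depend arbitrarily on the signal. They argued that one should ask for the data processing inequality instead. Murrell, Murrell and Murrell [3] replied that $R^2$ is identifiable once the noise has no trend. The quantity that identifies it, however, is the correlation ratio, which vanishes on some dependent pairs and violates the data processing inequality. Ding et al. [4] obtained exact guarantees for a different kind of noise, in which a fraction of the points is replaced by independent background.

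Reshef, Reshef, Sabeti and Mitzenmacher [5] gave equitability a formal definition and introduced the population quantity $\mathrm{MIC}_*$. They closed by asking for its value on a canonical family such as the Gaussians, and for a proof that it is equitable on some set of relationships. Later work developed estimators, consistency results and extensive simulations [6–9]. To our knowledge, both questions have remained open.

In this paper we answer them, and we determine when the two competing requirements can be met together.

- If $Y=f(X)+\varepsilon$, with $\varepsilon$ independent of $X$ and $Y$ normal, then $\mathrm{MIC}_*(X,Y)=m(R^2)$ for an explicit increasing function $m$ (Section 3).
- On these relationships, the statistics MIC and $\mathrm{MIC}_e$ determine $R^2$ up to an error that decays polynomially in the sample size, uniformly over functions with a bounded number of monotone pieces (Section 4).
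- Without a condition on the response, $\mathrm{MIC}_*$ is not perfectly equitable. For each unimodal noise distribution with unbounded support, we construct a measure that is, and that satisfies the data processing inequality. For bounded noise, no rank-invariant measure has any non-trivial worst-case equitability (Section 5).

The closest precedent for our main inequality is due to Kindler, O'Donnell and Witmer [10]. They showed that half-spaces are the most informative *binary* functions of a Gaussian with a given mean. Because $\mathrm{MIC}_*$ compares grids of all sizes, we need to handle any number of cells, with the exact constant.

## 2 Preliminaries

### 2.1 Definitions

Logarithms are natural unless a base is shown. We write $I$ for mutual information, $H$ for entropy, $H_b$ for binary entropy and $h$ for differential entropy. The following definitions are from [5].

**Definition 2.1.** For a grid $G$, let $(X,Y)|_G$ be the pair consisting of the column containing $X$ and the row containing $Y$. Then
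$$\mathrm{MIC}_*(X,Y)=\sup_{k,\ell>1}\ \sup_{G}\ \frac{I((X,Y)|_G)}{\log\min\{k,\ell\}},$$
where $G$ ranges over grids with $k$ columns and $\ell$ rows. The statistic $\mathrm{MIC}_B$ is the same expression for the empirical distribution, restricted to $k\ell\le B$. The statistic $\mathrm{MIC}_{e,B}$ further requires the axis with more parts to be equipartitioned.

**Definition 2.2.** A *measure of dependence* is a $[0,1]$-valued function $\varphi$ of joint distributions that vanishes exactly under independence. Let $\mathcal Q$ be a set of relationships $Y=f(X)+\varepsilon$, with $\varepsilon$ independent of $X$, and let $R^2=\operatorname{Var}f(X)/\operatorname{Var}Y$. The *interpretable interval* of $\varphi$ at $y$ is the smallest closed interval containing the $R^2$ of every member of $\mathcal Q$ on which $\varphi=y$. If every non-empty interpretable interval is a point, $\varphi$ is *perfectly equitable* on $\mathcal Q$.

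Throughout, $Z$ is a standard normal variable with density $\phi$ and distribution function $\Phi$. We set
$$c=\sqrt{2/\pi}=2\phi(0)=\mathbf E|Z|,\qquad \psi(p)=\phi(\Phi^{-1}(p)).$$
The function $\psi$ is symmetric about $1/2$, vanishes at $0$ and $1$, and satisfies $\psi''=-1/\psi$. In particular it is concave and subadditive.

### 2.2 Results we will use

**Borell's inequality** [11, 12]. Let $S,Y$ be jointly normal and standard, with positive correlation. Let $u,\tilde u:\mathbb R\to[0,1]$ be measurable, with $\mathbf Eu(S)=\mathbf P(S>a)$ and $\mathbf E\tilde u(Y)=\mathbf P(Y>\tilde a)$. Then $\mathbf E\,u(S)\tilde u(Y)\le \mathbf P(S>a,\,Y>\tilde a)$.

**Bobkov's inequality** [13]. If $q:\mathbb R\to[0,1]$ is absolutely continuous, then
$$\psi(\mathbf Eq(Z))\le \mathbf E\sqrt{\psi(q(Z))^2+q'(Z)^2}.$$

**The conditional entropy power inequality** [14]. If $A'$ is independent of $(A,U)$, then $e^{2h(A+A'|U)}\ge e^{2h(A|U)}+e^{2h(A')}$.

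**Cramér's theorem** [15]. If the sum of two independent variables is normal, then each of them is normal or constant.

## 3 The equitability of $\mathrm{MIC}_*$

### 3.1 The main result

An increasing transformation of $Y$ leaves $\mathrm{MIC}_*$ unchanged but alters $R^2$. It is therefore natural to compare the two with the marginal distribution of $Y$ held fixed, and we fix it to be normal.

**Definition 3.1.** Let $\mathcal Q_0$ be the set of relationships $Y=f(X)+\varepsilon$ in which $f$ is measurable, $\varepsilon$ is independent of $X$, and $Y$ is normal with positive variance.

By Cramér's theorem, this forces $f(X)$ and $\varepsilon$ to be normal. It leaves the shape of $f$ free. If $g$ is any function such that $g(X)$ has a continuous distribution function $F$, we may take $f=\Phi^{-1}\circ F\circ g$. Thus $\mathcal Q_0$ contains an increasing rescaling of every non-constant polynomial or sinusoid, at every noise level and under every continuous distribution of $X$.

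**Theorem.** *Every relationship in $\mathcal Q_0$ satisfies $\mathrm{MIC}_*(X,Y)=m(R^2)$, where*
$$m(r)=1-\frac1{\log2}\,\mathbf E\,H_b\!\left(\Phi\!\left(Z\sqrt{\tfrac r{1-r}}\right)\right),\qquad m(1)=1.$$
*The function $m$ is strictly increasing, so $\mathrm{MIC}_*$ is perfectly equitable on $\mathcal Q_0$.*

#### 3.1.1 Intuition

Let $S$ be the standardized signal $f(X)$. Cutting the $y$-axis at its median and the $x$-axis very finely achieves $m(R^2)$ for every $f$. The difficulty is to show that no other grid does better. Since $f$ is arbitrary, $k$ columns can induce an arbitrary, even randomized, partition of the values of $S$ into $k$ cells. We must show that such a partition never carries more than $\log_2k$ times the information about $Y$ that the sign of $S$ carries.

This is false for Gaussian vectors of high dimension, where low-rate vector quantizers beat the sign. Dimension-free tools such as Borell's inequality therefore cannot suffice. The one-dimensional fact we use is that the cells of a partition of the line cannot all resemble half-lines, because some of them must contain the mass near the origin.

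#### 3.1.2 Proof strategy

We first analyze half-lines. We then show that a cell whose mass lies near the origin loses more information than a half-line does. Summing over cells proves the inequality when the noise is below a threshold. The entropy power inequality then carries it to all higher noise levels. Two calculus lemmas are deferred to Appendix A.

### 3.2 The proof

Let $S,Y$ be jointly normal and standard, with correlation $\rho\in(0,1)$, and let $s=\sqrt{1-\rho^2}$. A *cell* is a measurable function $u:\mathbb R\to[0,1]$ with mass $p=\mathbf Eu(S)\in(0,1)$. Its *posterior* is
$$w(y)=\mathbf E(u(S)\mid Y=y)=\mathbf E\,u(\rho y+sZ).$$
The right half-line of mass $p$ has posterior $w_p(y)=\Phi((\rho y+\Phi^{-1}(p))/s)$.

Borell's inequality with $\tilde u=\mathbf 1\{w>x\}$ gives $\mathbf E(w(Y)-x)_+\le\mathbf E(w_p(Y)-x)_+$ for every $x$. Since the two means agree, it follows that
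$$\mathbf E\,\Psi(w(Y))\ge\mathbf E\,\Psi(w_p(Y))\quad\text{for every continuous concave }\Psi. \tag{1}$$

Define
$$K_p(s)=\mathbf EH_b(w_p(Y)),\qquad K=K_{1/2},\qquad J=\log2-K.$$
Then $J(s)=I(\operatorname{sign}S,Y)=m(\rho^2)\log 2$.

**Lemma 3.2.** *The following hold for $0<p<1$ and $0<s<1$.*

1. *$\mathbf E\psi(w_p(Y))=s\psi(p)$.*
2. *$K_p(s)\ge\frac2c\psi(p)K(s)$ and $H_b(p)-K_p(s)\le J(s)$.*
3. *$\frac2\pi\le K'(s)\le\frac2\pi(1+0.14\rho^2)$. In particular, $K(s)\le0.726\,s$ and $J(s)\ge\frac2\pi(1-s)$.*
4. *$H_b-2c\psi$ is concave, and $H_b\ge\frac{2\log2}{c}\psi$.*

*Proof.* Let $t=\Phi^{-1}(p)$ and $\Gamma=(\rho Y+t)/s$. We have $\phi((\rho y+t)/s)\phi(y)=\phi(t)\phi((y+\rho t)/s)$. Substituting $y=sz-\rho t$ gives, for every non-negative function $r$,
$$\mathbf E\,\phi(\Gamma)r(\Gamma)=s\phi(t)\,\mathbf E\,r(st+\rho Z). \tag{2}$$
Taking $r=1$ proves the first statement.

Let $\lambda=\phi/(\Phi(1-\Phi))$ and $\eta=H_b\circ\Phi$. Differentiation shows that $\eta''(z)+z\eta'(z)=-\phi(z)\lambda(z)$. The variable $\Gamma$ is normal with mean $t/s$ and variance $s^{-2}-1$. Gaussian integration by parts and (2) therefore give
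$$K_p'(s)=-\frac t{s^2}\mathbf E\eta'(\Gamma)-\frac1{s^3}\mathbf E\eta''(\Gamma)=\frac1s\,\mathbf E(\phi\lambda)(\Gamma)=\phi(t)\,\mathbf E\lambda(st+\rho Z).$$

By Lemma A.1, $\lambda$ increases with $|z|$ and $\phi\lambda$ decreases with $|z|$. Shifting a centered normal variable makes its absolute value stochastically larger. Applying this to the last two expressions yields
$$\tfrac2c\psi(p)K'(s)\le K_p'(s)\le K'(s).$$
Now $K_p(0+)=0$ and $K_p(1-)=H_b(p)$. Integrating the left inequality over $(0,s)$ and the right one over $(s,1)$ proves the second statement. The third follows from $K'(s)=\frac c2\mathbf E\lambda(\rho Z)$ and the bounds in Lemma A.1.

Finally, $(H_b-2c\psi)''(p)=-(\lambda(t)-2c)/\psi(p)\le0$. The lower bound on $H_b$ is the limit $s\to1$ of the second statement. ∎

The next lemma is the heart of the argument. It gives lower bounds on the uncertainty of a posterior that improve as its mass moves toward the origin.

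**Lemma 3.3.** *Let $w$ be the posterior of a cell of mass $p$. Put $\mu=\mathbf E\,|Y|w(Y)$ and $\beta=2/\sqrt{1+3s^2}-1\in(0,1)$. Then*
$$\mathbf E\psi(w(Y))\ge s\psi(p)+\beta s\left(\psi(p)-\mu/\rho\right), \tag{3}$$
$$\mathbf E\psi(w(Y))\ge\frac s\rho\Big(2\sup_y w(y)\phi(y)-\mu\Big). \tag{4}$$

*Proof.* We begin with a gradient bound of Bakry and Ledoux [16]. We have $w'(y)=\frac\rho s\mathbf E\,Zu(\rho y+sZ)$. Among $[0,1]$-valued functions of $Z$ with a given mean, the covariance with $Z$ is extremized by indicators of half-lines. Hence
$$|w'|\le\tfrac\rho s\,\psi(w).$$
Inequality (4) follows, because $2\sup w\phi\le\int|(w\phi)'|\le\int|w'|\phi+\mu$.

If $w$ is constant, then (3) holds because $(1+\beta)s\le1$. Otherwise $g=\Phi^{-1}\circ w$ is analytic and non-constant, with $|g'|\le\rho/s$. We will bound each level set of $g$ separately and then combine the levels using Bobkov's inequality.

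*Passing to level sets:* Let $A_z=\{g>z\}$, and define
$$q(z)=\mathbf P(Y\in A_z),\qquad \nu(z)=\mathbf E\,|Y|\mathbf 1_{A_z}(Y).$$
Since $g'$ has isolated zeros, $g(Y)$ has the density $\sum_{g(y)=z}\phi(y)/|g'(y)|$. Thus $q$ is absolutely continuous, and for almost every $z$,
$$v(z):=-\tfrac\rho s\,q'(z)\ \ge\sum_{g(y)=z}\phi(y).$$
From $w=\Phi\circ g$ and $\psi\circ w=\phi\circ g$ we obtain
$$\mathbf Eq(Z)=p,\qquad \mathbf E\nu(Z)=\mu,\qquad \mathbf Ev(Z)=\tfrac\rho s\,\mathbf E\psi(w(Y)). \tag{5}$$

*Bounding one level set:* Let $(a,a')$ be an interval of Gaussian mass $x$. Symmetry and subadditivity of $\psi$ give $\psi(x)=\psi(1-x)\le\phi(a)+\phi(a')$. We also have
$$\phi(a)+\phi(a')+\int_a^{a'}|y|\phi(y)\,dy=2\sup_{(a,a')}\phi\ge2\psi(x).$$
The last step is clear if the interval contains $0$. If $a\ge0$, it holds because $x\le1-\Phi(a)\le1/2$, and the case $a'\le0$ is symmetric.

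For almost every $z$, the components of $A_z$ have distinct finite endpoints. Summing over components and using subadditivity gives
$$\psi(q)\le v,\qquad 2\psi(q)\le v+\nu. \tag{6}$$

*Combining the levels:* For $0\le x\le1$ we have
$$(1+\beta)\sqrt{\rho^2x^2+s^2}\le1+\beta(2x-1)_+.$$
Indeed, the left side is increasing and convex, and equality holds at $x=1/2$ and at $x=1$. Taking $x=\psi(q)/v$ and using (6) gives
$$(1+\beta)\rho\sqrt{\psi(q)^2+q'^2}\le v+\beta\nu,$$
which also holds trivially when $v=0$. We evaluate this at $Z$ and take expectations. Bobkov's inequality and (5) then give
$$(1+\beta)\rho\,\psi(p)\le\tfrac\rho s\,\mathbf E\psi(w(Y))+\beta\mu,$$
which is (3). ∎

We now sum over the cells of a partition. Write $b=\log_2k$, and define the thresholds
$$s_3=0.29,\qquad s_4=s_5=0.17,\qquad s_6=s_7=0.08,\qquad s_k=\frac1{6b}\quad(k\ge8).$$

**Lemma 3.4.** *Let $k\ge3$ and $s\le s_k$. If $U$ takes at most $k$ values and $U-S-Y$ is a Markov chain, then $I(U,Y)\le bJ(s)$.*

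*Proof.* We must show that $\log k-I(U,Y)\ge bK(s)$. Let $p_i$, $w_i$ and $\mu_i$ be the quantities associated with $u_i(x)=\mathbf P(U=i\mid S=x)$. Then $\sum_i w_i=1$, and so $\sum_i\mu_i=c$. The bounds for single cells used below are trivial when $p_i\in\{0,1\}$.

Every probability vector $(x_i)$ satisfies $\prod_{i\ne j}(1-x_i)\ge x_j$. Therefore
$$-\sum_i(1-x_i)\log(1-x_i)=-\sum_jx_j\log\prod_{i\ne j}(1-x_i)\le-\sum_jx_j\log x_j.$$
It follows that
$$H(U|Y)\ge\tfrac12\sum_i\mathbf EH_b(w_i(Y)). \tag{7}$$

*The case $3\le k\le7$:* Write $H_b=(H_b-2c\psi)+2c\psi$. We apply (1) to the first summand, which is concave, and (3) to the second. With Lemma 3.2, this gives
$$\mathbf EH_b(w_i(Y))\ge \tfrac2c\psi(p_i)K(s)+2c\beta s\left(\psi(p_i)-\mu_i/\rho\right).$$
Put $A=K(s)/c+c\beta s$ and $F(p)=-p\log p-A\psi(p)$. Note that $A\le1.71s\le1/2$. By (7),
$$I(U,Y)\le\sum_iF(p_i)+c^2\beta s/\rho.$$

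We claim that $F$ lies below its tangent at $1/k$. We have $F''=-1/p+A/\psi(p)$, and $\psi(p)/p$ is decreasing with value $c>A$ at $1/2$. So $F$ is concave on an initial interval containing $[0,1/2]$ and convex afterwards. It therefore suffices to check the claim at $p=1$, where $F$ vanishes. The value of the tangent there is
$$\log k-1+\tfrac1k-A\tau_k,\qquad \tau_k=\psi(\tfrac1k)+(1-\tfrac1k)\Phi^{-1}(1-\tfrac1k).$$
This exceeds $0.43-0.66A>0$ for $k=3$, and $0.63-1.15A>0$ for $4\le k\le7$. The claim follows.

Hence $\sum_iF(p_i)\le kF(1/k)$. Writing $a_k=k\psi(1/k)$, we obtain
$$\log k-I(U,Y)\ge\frac{a_k}cK(s)+c\beta s\left(a_k-c/\rho\right).$$
Since $K(s)\le0.726\,s$, it remains to verify that
$$0<0.726\,(b-a_k/c)\le c\beta\,(a_k-c/\rho). \tag{8}$$
Both $\beta$ and $a_k-c/\rho$ decrease with $s$, so it is enough to check $s=s_k$. Table 1 does so.

| $k$ | $s_k$ | $a_k$ | $0.726(b-a_k/c)$ | $c\beta(a_k-c/\rho)$ | $\Theta_k(s_k)$ |
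|---|---|---|---|---|---|
| 3 | 0.29 | 1.0908 | 0.158 | 0.161 | 1.006 |
| 4 | 0.17 | 1.2711 | 0.295 | 0.338 | 1.061 |
| 5 | 0.17 | 1.3998 | 0.412 | 0.433 | 1.365 |
| 6 | 0.08 | 1.4991 | 0.513 | 0.547 | 1.102 |
| 7 | 0.08 | 1.5795 | 0.601 | 0.610 | 1.359 |

*Table 1: The terms of (8) at $s=s_k$, rounded to the digits shown. The last column is used in Lemma A.2.*

*The case $k\ge8$:* Suppose that $I(U,Y)>\log k-bK(s)$. Then $I(U,Y)>\log k-0.121$. Given $U=i$, the density of $Y$ is $w_i\phi/p_i$, and its supremum is at least $e^{-h(Y|U=i)}$. Jensen's inequality gives
$$\sum_i\sup w_i\phi\ge e^{-h(Y|U)}=\tfrac c2\,e^{I(U,Y)-1/2}.$$
Combining this with (7), the last statement of Lemma 3.2 and (4), we get
$$H(U|Y)\ge s\left(ke^{-0.621}-1\right)\log2\ge0.726\,bs\ge bK(s).$$
For the middle step, the two coefficients of $s$ are $2.28\ldots$ and $2.178$ at $k=8$, and their difference increases with $k$. Since $I(U,Y)\le\log k-H(U|Y)$, this is a contradiction. ∎

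We can now remove the restriction on the noise level.

**Theorem 3.5.** *Let $S,Y$ be jointly normal and standard, with correlation $\rho\in(0,1)$. If $U$ takes at most $k\ge2$ values and $U-S-Y$ is a Markov chain, then*
$$I(U,Y)\le I(\operatorname{sign}S,Y)\cdot\log_2k.$$

*Proof.* For $k=2$, inequality (1) and Lemma 3.2 give $I(U,Y)\le H_b(p)-K_p(s)\le J(s)$. By Lemma 3.4, we may therefore assume that $k\ge3$ and $s>s_k$.

Let $\rho_0=\sqrt{1-s_k^2}$ and $\theta=\rho/\rho_0<1$. We can realize $Y$ as
$$Y=\theta Y_0+\sqrt{1-\theta^2}\,Z',\qquad Y_0=\rho_0S+s_kZ,$$
where $Z,Z'$ are standard normal and independent of each other and of $(U,S)$. The conditional entropy power inequality, divided by $2\pi e$, reads
$$1-e^{-2I(U,Y)}\le\theta^2\left(1-e^{-2I(U,Y_0)}\right).$$
Applying Lemma 3.4 to $Y_0$ and then Lemma A.2, we conclude that
$$1-e^{-2I(U,Y)}\le\rho^2\,\frac{1-e^{-2bJ(s_k)}}{1-s_k^2}\le1-e^{-2bJ(s)}.\qquad∎$$

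We are now in a position to prove the result stated in Section 3.1.

**Theorem 3.6.** *Every relationship in $\mathcal Q_0$ satisfies $\mathrm{MIC}_*(X,Y)=m(R^2)$. Moreover $m'\ge1/(\pi\log2)$ on $(0,1)$, so $\mathrm{MIC}_*$ is perfectly equitable on $\mathcal Q_0$.*

*Proof.* Standardize $Y$, and let $V=\operatorname{sign}Y$. Using the two rows defined by $V$ and refining the columns shows that $\mathrm{MIC}_*\ge I(X,V)/\log2$. If $R^2=1$, this lower bound equals $1$. If $R^2=0$, then $X$ and $Y$ are independent.

In the remaining cases, let $S$ be the standardization of $f(X)$. By Cramér's theorem, $(S,Y)$ is jointly normal with $\rho^2=R^2$. Since $X-S-Y$ is a Markov chain, $I(X,V)=I(S,V)=J(s)$. Hence $\mathrm{MIC}_*\ge m(R^2)$.

For the reverse inequality, take any grid with $k$ columns and $\ell$ rows. Let $U$ be the column of $X$ and $U'$ the row of $Y$. Applying Theorem 3.5 to the chains $U-S-Y$ and $U'-Y-S$ gives
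$$I(U,U')\le\min\{I(U,Y),I(S,U')\}\le J(s)\log_2\min\{k,\ell\}.$$
Thus $\mathrm{MIC}_*\le m(R^2)$. Finally, $m'(\rho^2)=K'(s)/(2s\log2)\ge1/(\pi\log 2)$ by Lemma 3.2. ∎

**Corollary 3.7.** *A bivariate Gaussian with correlation $\rho$ has $\mathrm{MIC}_*=m(\rho^2)$.*

### 3.3 Discussion

The function $m$ is easy to interpret. The first, third and fourth statements of Lemma 3.2 give
$$0.918\left(1-\sqrt{1-r}\right)\le m(r)\le1-\sqrt{1-r}.$$
On $\mathcal Q_0$, then, $1-\mathrm{MIC}_*$ is close to the ratio of the standard deviations of the noise and the response. It follows that $\mathrm{MIC}_*$ ranks these relationships exactly as $R^2$ does, but on a different scale. For example, $m(1/2)=1-1/(2\log2)\approx0.279$.

Our argument for $k=2$ works in every dimension, since Borell's inequality does. It shows that the *balanced* half-space is the most informative binary function of a Gaussian, a point that was left open in [10].

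## 4 Equitability at finite sample sizes

To pass from distributions to samples, we use a version of the continuity estimate of [5]. Let $\omega(\delta)=\delta+3H_b(\delta)$.

**Lemma 4.1.** *If two distributions on a $k$-by-$\ell$ grid are within total variation distance $\delta\le1/2$, then their mutual informations differ by at most $\omega(\delta)\log\min\{k,\ell\}$.*

*Proof.* Write each distribution as a mixture of a common part, of weight $1-\delta$, and a remainder. Conditioning on the mixture component changes each mutual information by at most $H_b(\delta)$. The two conditional mutual informations differ by at most $\delta\log\min\{k,\ell\}$. The result follows because $2/\log2<3$. ∎

One consequence is that Theorem 3.6 is stable: a distribution within total variation distance $\delta\le 1/2$ of a member of $\mathcal Q_0$ has $\mathrm{MIC}_*$ within $\omega(\delta)$ of that member's $m(R^2)$. Another is the following guarantee. Unlike a consistency result such as that of [9], it must hold uniformly over functions and noise levels.

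**Theorem 4.2.** *There is an absolute constant $C$ with the following property. Take a relationship in $\mathcal Q_0$ such that the domain of $f$ splits into at most $L$ intervals on each of which $f$ is monotone. Let $D$ be a sample of size $n$, and let $6\le B\le n$. With probability at least $1-1/n$, both $\mathrm{MIC}_B(D)$ and $\mathrm{MIC}_{e,B}(D)$ are within*
$$\epsilon_n=CL\left(\frac1B+\sqrt{\frac{B\log n}{n}}\right)\log n$$
*of $m(R^2)$.*

*Proof.* We may assume that $\epsilon_n<1$, with $C$ large. Consider all unions of cells of grids with at most $B$ cells. They cut out at most $B^2(2n+1)^B2^B$ subsets of any $2n$ points. By the Vapnik–Chervonenkis inequality [17], the chance that any of them has empirical and true probabilities differing by more than $\delta$ is at most $4e^{-n\delta^2/8}$ times this number. This is at most $1/n$ for some $\delta$ of order $\sqrt{B\log n/n}$. Outside that event, Lemma 4.1 applies to all these grids at once, and Theorem 3.6 gives
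$$\mathrm{MIC}_{e,B}(D)\le\mathrm{MIC}_B(D)\le m(R^2)+\omega(\delta).$$

For the lower bound we may assume that $R^2>0$, so that $X$ has no atoms. Use the two rows given by $V=\mathbf 1\{Y>\mathbf EY\}$, and $k=\lfloor B/2\rfloor$ columns that equipartition the sample. Each column has true probability at most $\kappa=1/k+1/n+\delta$. Hold this grid fixed, and let $U$ be the column of $X$.

The function $u(x)=\mathbf P(V=1\mid X=x)$ is a monotone function of $f(x)$, so its total variation is at most $2L$. Hence $\mathbf E\,|u(X)-\mathbf E(u(X)|U)|\le2L\kappa\le 1/2$. Using $|H_b(x)-H_b(x')|\le H_b(|x-x'|)$ and Jensen's inequality, we get
$$I(U,V)\ge I(X,V)-H_b(2L\kappa)=m(R^2)\log2-H_b(2L\kappa).$$
Therefore $\mathrm{MIC}_{e,B}(D)\ge m(R^2)-H_b(2L\kappa)/\log2-\omega(\delta)$, and both error terms are of the stated order. ∎

Since $m'\ge1/(\pi\log2)$, either statistic yields an interval for $R^2$ of width $O(\epsilon_n)$ without knowledge of $f$. For $B=\lfloor n^{1/3}\rfloor$ the width is $O(Ln^{-1/3}\log^{3/2}n)$.

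## 5 Perfect equitability on all functions

### 5.1 Overview

Theorem 3.6 needs some condition on the response. If $X$ is uniform on $[0,1]$ and $Y=a\mathbf 1\{X<\theta\}+Z$, then $\mathrm{MIC}_*\le H_b(\theta)/\log2$, while $R^2$ takes every value in $[0,1)$ as $a$ varies. So an arbitrarily small score is compatible with any $R^2<1$.

We now ask whether another measure can be perfectly equitable on all functions while satisfying the requirement of Kinney and Atwal. We say that $\varphi$ satisfies the *data processing inequality* if $\varphi(X',Y')\le\varphi(X,Y)$ for every Markov chain $X'-X-Y-Y'$. Such a measure is invariant under increasing bijections of either variable.

### 5.2 Definitions and proof of the result

Let $N$ have variance $1$ and a unimodal density. Let $\mathcal Q(N)$ be the set of all relationships $Y=f(X)+\sigma N$ with $N$ independent of $X$, $\sigma\ge0$ and $0<\operatorname{Var}Y<\infty$.

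For $d\ge0$, let $T(d)$ be the total variation distance between $N$ and $N+d$. The set where the density exceeds $x$ is an interval, of length $l(x)$ say, and so
$$T(d)=\int_0^\infty\min\{d,l(x)\}\,dx.$$
Thus $T$ is continuous and concave, and it rises from $0$ toward $1$. If $N$ has unbounded support, $T$ is strictly increasing. It then has a convex increasing inverse $T^{-1}:[0,1]\to[0,\infty]$.

**Definition 5.1.** Suppose $N$ has unbounded support. Given any pair $(X,Y)$, let $X_1,X_2$ be independent copies of $X$. Let $\Delta$ be the total variation distance between the conditional distributions of $Y$ at $X_1$ and at $X_2$. Define
$$\mathcal E=\tfrac12\,\mathbf E\left[T^{-1}(\Delta)^2\right],\qquad \varphi_N(X,Y)=\frac{\mathcal E}{1+\mathcal E},$$
with $\varphi_N=1$ when $\mathcal E=\infty$.

Ansari et al. [18] also measure dependence by averaging a convex discrepancy between two conditional distributions. The calibration by $T^{-1}$ is what produces equitability.

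**Theorem 5.2.** *A measure of dependence that satisfies the data processing inequality and is perfectly equitable on $\mathcal Q(N)$ exists if and only if $N$ has unbounded support. More precisely:*

1. *If the support is unbounded, then $\varphi_N$ is such a measure, and it equals $R^2$ on $\mathcal Q(N)$. It has a rank-based estimator that is consistent for every distribution with continuous marginals.*
2. *If the support is bounded, then every measure invariant under increasing bijections of $Y$ has interpretable intervals on $\mathcal Q(N)$ of diameter arbitrarily close to $1$.*

*Proof.* We treat the population claims, the estimator and the bounded case in turn.

*Properties of $\varphi_N$:* We have $\mathcal E=0$ exactly when almost all the conditional distributions coincide, which is independence.

Processing $Y$ cannot increase $\Delta$. Processing $X$ into $X'$ replaces the conditional distributions by mixtures. By convexity of total variation, the new distance is at most $\mathbf E(\Delta\mid X_1',X_2')$. Since $(T^{-1})^2$ is convex and increasing, Jensen's inequality shows that $\mathcal E$ does not increase.

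On $\mathcal Q(N)$ with $\sigma>0$, we have $\Delta=T(|f(X_1)-f(X_2)|/\sigma)$. Hence $\mathcal E=\operatorname{Var}f(X)/\sigma^2$ and $\varphi_N=R^2$. If $\sigma=0$, then $\Delta=1$ with positive probability, and $\varphi_N=1=R^2$.

*Estimation:* We may take both marginals to be uniform. Let $\Delta_j$ be the analogue of $\Delta$ for the regular $2^j$-by-$2^j$ grid. It is at most the conditional expectation of $\Delta$ given the columns of $X_1$ and $X_2$. It is at least the distance computed with the same columns and any fixed coarser set of dyadic rows. Martingale convergence, followed by refinement of those rows, shows that $\Delta_j\to\Delta$ almost surely.

Let $2^j$ be the largest power of two not exceeding $n^{1/8}$. Let $g_n=\min\{T^{-1},A_n\}^2$, where $A_n\to\infty$ slowly enough that $g_n$ is $n^{1/8}$-Lipschitz. Fatou's lemma and the data processing inequality give $\frac12\mathbf Eg_n(\Delta_j)\to\mathcal E$.

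We estimate $\frac12\mathbf Eg_n(\Delta_j)$ by substituting the cell frequencies of the normalized ranks. By uniform convergence of the empirical distribution function, these are almost surely within $O(\sqrt{\log n/n})$ of the true cell probabilities. The error in the estimate is therefore $O(n^{1/8}4^j\sqrt{\log n/n})$, which tends to $0$.

*Bounded support:* Let $X$ be uniform on $[0,1]$, and let $Y_a=a\mathbf 1\{X<\theta\}+N$, where $a$ exceeds the length of the support of $N$. The two conditional distributions of $Y_a$ lie on disjoint intervals. Any two of the $Y_a$ therefore differ by an increasing bijection, and they all receive the same score. But $R^2/(1-R^2)=\theta(1-\theta)a^2$, so their values of $R^2$ fill an interval $(r_\theta,1)$, and $r_\theta\to0$ as $\theta\to0$. ∎

### 5.3 Discussion

The theorem supports part of each position in the debate. The objections raised in [5] to the impossibility result of [2] were that it uses signal-dependent noise and concerns only perfect equitability. The second statement has neither limitation, and it covers the uniform noise of [1] when all functions are allowed. The first statement shows that for Gaussian, Laplace or logistic noise there is no conflict between equitability and data processing.

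Like $R^2$, the measure $\varphi_N$ treats $X$ and $Y$ asymmetrically. For Gaussian noise there is also a symmetric choice. The symmetrized Kullback–Leibler divergence between the joint distribution and the product of its marginals equals $\operatorname{Var}f(X)/\sigma^2$, by a known identity [19], so it can play the role of $\mathcal E$.

The measure $\varphi_N$ does not require the noise level to be known, but it does depend on the shape of the noise. This cannot be avoided.

**Proposition 5.3.** *There are relationships with Laplace noise and $R^2$ arbitrarily close to $1$ that every measure satisfying the data processing inequality scores no higher than a relationship with Gaussian noise and $R^2$ arbitrarily close to $0$.*

*Proof.* We use a simulation argument familiar from differential privacy [20]. Let $p_a(y)=e^{-|y-a|}/2$ and $\delta=1/(1+e^a)$ for $a>1$. Since $e^{-a}\le p_a/p_0\le e^a$, the functions
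$$q_0=\frac{(1-\delta)p_0-\delta p_a}{1-2\delta},\qquad q_1=\frac{(1-\delta)p_a-\delta p_0}{1-2\delta}$$
are densities. Choose $a'$ with $\Phi(-a'/2)=\delta$. The bound $\Phi(-x)\le e^{-x^2/2}/2$ gives $a'^2\le8a$.

Let $X$ be uniform on $[0,1]$ and $Y=a'\mathbf 1\{X<\theta\}+Z$. Draw $Y'$ from $q_1$ if $Y>a'/2$ and from $q_0$ otherwise. Then $Y'$ equals $a\mathbf 1\{X<\theta\}$ plus independent Laplace noise, and $X-Y-Y'$ is a Markov chain. Take $\theta=a^{-3/2}$ and let $a\to\infty$. The $R^2$ of $(X,Y')$ tends to $1$, while that of $(X,Y)$ tends to $0$. ∎

## 6 Conclusion

We showed that $\mathrm{MIC}_*$ is an explicit increasing function of $R^2$ on every additive-noise relationship with a normal response, and that its estimators inherit this equitability at a polynomial rate. The reason is that a single cut at the median extracts the most information per bit from a scalar Gaussian, and this cut is available whatever the shape of the regression function. We then showed that, over all functions, perfect equitability is compatible with the data processing inequality exactly when the given unimodal noise is unbounded.

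### 6.1 Open questions

Our positive results allow noise only in the response. It would be valuable to understand $\mathrm{MIC}_*$ when the predictor is noisy as well. It would also be useful to know its exact interpretable intervals on intermediate sets, such as relationships whose signal has a log-concave distribution. Finally, we have not tried to optimize the rate in Theorem 4.2, and we have given no rate for estimating $\varphi_N$.

## A Lemmas about Gaussian integrals

**Lemma A.1.** *Let $\lambda=\phi/(\Phi(1-\Phi))$. Then $\lambda$ increases with $|z|$, $\phi\lambda$ decreases with $|z|$, and*
$$2c\le\lambda(z)\le2c\,(1+0.14z^2).$$

*Proof.* Let $x=z^2/2$, and let $W=\tan^2\theta$ with $\theta$ uniform on $[0,\pi/4]$. Computing the Gaussian measure of a centered square in polar coordinates gives the classical formula $4\Phi(z)(1-\Phi(z))=\mathbf Ee^{-(1+W)x}$. Hence
$$\lambda(z)=\frac{2c}{\mathbf Ee^{-Wx}},\qquad \phi(z)\lambda(z)=\frac{c^2}{\mathbf Ee^{(1-W)x}}.$$
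Since $0\le W\le1$, this proves everything but the upper bound. For that we need $(1+0.28x)\,\mathbf Ee^{-Wx}\ge1$.

*The case $x\le3$:* The first three moments of $W$ are $\frac4\pi-1$, $1-\frac8{3\pi}$ and $\frac{52}{15\pi}-1$. So its mean is below $0.2733$, its variance exceeds $0.076$, and its third central moment is below $0.0204$. Using $e^{-y}\ge1-y+y^2/2-y^3/6$ with $y=(W-\mathbf EW)x$, we get
$$\mathbf Ee^{-Wx}\ge e^{-0.2733x}\left(1+0.038x^2-0.0034x^3\right).$$
For $x\le3$, the product of the last factor with $1+0.28x$ is at least
$$1+0.28x+0.038x^2+0.0043x^3.$$
This is at least $e^{0.2733x}$, because $e^y\le1+y+y^2/2+y^3/(6-1.5y)$ for $0\le y\le0.82$.

*The case $x\ge3$:* Using $1/(1+y^2)\ge e^{-y^2}$, we have
$$\mathbf Ee^{-Wx}=\frac4\pi\int_0^1\frac{e^{-xy^2}}{1+y^2}\,dy\ge\frac{2\operatorname{erf}(2)}{\sqrt{\pi(1+x)}}\ge\frac{1.12}{\sqrt{1+x}}.$$
The function $(1+0.28x)/\sqrt{1+x}$ equals $0.92$ at $x=3$ and increases afterwards. Since $1.12\cdot0.92>1$, we are done. ∎

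**Lemma A.2.** *For $k\ge3$ and $b=\log_2k$, the function $(1-e^{-2bJ(s)})/(1-s^2)$ is non-decreasing on $[s_k,1)$.*

*Proof.* We take the logarithmic derivative and use the upper bound on $K'=-J'$ from Lemma 3.2. It then suffices to show that
$$\frac{s\,(e^{2bJ(s)}-1)}b\ge\frac2\pi\rho^2(1+0.14\rho^2). \tag{9}$$
We will use the fact that $(e^{by}-1)/b$ increases with $b$ for $y>0$.

*The case $s\ge0.47$:* Let $x=1-s\le0.53$. Since $b\ge\pi/2$ and $J(s)\ge2x/\pi$, the left side of (9) is at least $\frac2\pi s(e^{2x}-1)$. We have $\rho^2=x(2-x)$, so after dividing by $4sx/\pi$ we need
$$\frac{e^{2x}-1}{2x}\ge\left(1+\frac x{2(1-x)}\right)\left(1+0.28x-0.14x^2\right).$$
The first factor on the right is at most $1+x/2+1.07x^2$. The product is therefore at most $1+0.78x+1.07x^2+0.23x^3$. For $x\le0.53$ this is at most $1+x+\frac23x^2+\frac13x^3$, which is a lower bound for the left side.

*The case $s_k\le s\le0.47$:* Since $J(s)\ge\log2-0.726s$, it suffices to show that
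$$\Theta_k(s):=\frac{s\left(k^2e^{-1.452bs}-1\right)}{\frac2\pi\,b\,(1-s^2)(1.14-0.14s^2)}\ge1.$$
The function $\log\Theta_k$ is concave on $(0,0.47]$. Indeed, the four factors that depend on $s$ contribute at most $-4.52$, $0$, $4.03$ and $0.27$ to its second derivative. So we need only check the two endpoints.

At the right endpoint, $\Theta_k(0.47)\ge\Theta_3(0.47)>1.1$. At the left endpoint, Table 1 covers $k\le7$. For $k\ge8$ we have
$$\Theta_k(s_k)\ge\frac{k^2e^{-0.242}-1}{6\cdot0.726\,b^2},$$
which exceeds $1.2$ at $k=8$ and increases with $k$. ∎
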